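\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem{examples}[defn]{Examples}
\newtheorem{fact}[defn]{Fact}
\newtheorem{que}[defn]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\st}{\operatorname{st}}
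\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\dmod}{\mbox{-}\mathrm{mod}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\LOfd}{\mathrm{LO}_{\mathrm{fd}}}
\newcommand{\dLOfd}{\mathrm{dLO}_{\mathrm{fd}}^{11}}

\begin{document}

\title{Hammocks and stable radicals beyond string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinha, Kuber, Sengupta and Kale proved that the linear hammocks of a string algebra are finite description linear orders. We show that the same is true for every finite dimensional algebra, tame or wild, over an algebraic extension of a finite field, where a hammock is the chain of finitely generated subfunctors of an arbitrary uniserial finitely presented functor. The transfinite radical series of such a functor stabilizes before $\omega^2$. Over an arbitrary field, we also prove the conjecture that the infinite radical of a wild hereditary algebra is idempotent. These algebras therefore have stable rank $\omega$, which refutes the conjectured characterization of representation type by stable rank.
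\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $\Lambda$ be a finite dimensional algebra over a field $\K$, and let $\rad$ be the radical of the category $\Lambda\dmod$ of finite dimensional modules. Following Prest \cite{Prest98}, its powers are continued into the transfinite by $\rad^\lambda:=\bigcap_{\alpha<\lambda}\rad^\alpha$ and $\rad^{\lambda+n}:=(\rad^\lambda)^{n+1}$ for limit ordinals $\lambda$ and finite $n$. Their eventual value is the \emph{stable radical} $\rad^\infty$, and the least ordinal at which it is reached is the \emph{stable rank} $\st(\Lambda)$. The Auslander--Reiten quiver sees nothing of this filtration beyond the \emph{infinite radical} $\rad^\omega$.

For string algebras the rest of the filtration is governed by hammocks, a notion going back to Brenner \cite{Brenner}. Schr\"oer \cite{Schroer} used linearly ordered hammocks of strings to prove $\st(\Lambda)<\omega^2$ for domestic special biserial algebras. Their order types were computed by Sardar and Kuber \cite{SardarKuber} in the domestic case. Sinha, Kuber, Sengupta and Kale \cite[Theorem~11.9]{SKSK} then showed that for every string algebra they lie in the class $\dLOfd$ of bounded discrete finite description linear orders. On this basis Srivastava, Sinha and Kuber \cite{SSK} obtained $\st(\Lambda)<\omega^2$ for all special biserial algebras, as conjectured in \cite{GKS}, and Srivastava and Kuber \cite{SK} found shorter proofs using finite automata. All these arguments start from the classification of modules by strings and bands.

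Two expectations about general algebras grew out of this work. The authors of \cite{SKSK} suggested that, since a bound quiver algebra is given by a finite amount of data, its hammocks might again be reconstructed from finitely many pieces. The authors of \cite{SSK} conjectured that the stable rank characterizes the trichotomy into finite, tame and wild representation type. We confirm the first expectation for linearly ordered hammocks over fields such as $\overline{\mathbb F}_p$, and we disprove the second.

The linear hammocks of a string algebra are the chains of subfunctors of certain uniserial functors (compare \cite{BR,PS}). Accordingly we attach a hammock $H(F)$ to every uniserial finitely presented functor $F$ on $\Lambda\dmod$ (Definition \ref{defn:hammock}). Our first main result (Theorem \ref{main}) says that if $\K$ is algebraic over a finite field, then $H(F)\in\dLOfd$ for every $\Lambda$ and every such $F$. In model-theoretic terms, every linearly ordered interval in a lattice of pp formulas over $\Lambda$ has finite description. No tameness is assumed, so even a wild algebra cannot produce a hammock such as $\omega^\omega$ copies of $\omega+\omega^*$ followed by a final copy. It follows that the series $(\rad^\alpha F)_\alpha$ is constant from some $\omega\cdot N$ on, with $N$ finite (Theorem \ref{radical}).

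In the absence of strings, the finite automaton has to be extracted from the module category itself. Every interval of a hammock contains a unique module of least dimension, its \emph{pivot}, as was observed for strings in \cite[Proposition~4.3]{SKSK}. Cutting repeatedly at pivots turns the hammock into a binary tree. The key point (Proposition \ref{step}) is that, with finitely many exceptions, dimensions grow by a bounded amount along each edge of this tree. The reason is that the relations of a subfunctor of $F$ are given by the inverse Auslander--Reiten translate of the preceding module. Thus the connecting morphisms have small kernels and cokernels. We then move factorizations from one such morphism to another by pullback, and find that the entire subtree below a morphism is determined by the way small modules interact with it (Proposition \ref{determined}).

Our second main result (Theorem \ref{wild}) holds over every field: if $\Lambda$ is connected, hereditary and wild, then $\rad^\omega$ is idempotent. This statement is recorded as a conjecture by \v S\v tov\'\i\v cek \cite[\S~2]{Stovicek}; for earlier work on factorizations over these algebras see \cite{Lukas,Kerner02}. It gives $\st(\Lambda)=\omega$, a value also taken by tame algebras \cite[Theorem~2]{SSK}. Both theorems rest on computing the minimal projective resolution of a functor from its values on almost split sequences.

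Two things are not achieved here. We do not know whether the restriction on $\K$ in Theorems \ref{main} and \ref{radical} can be removed (Question \ref{que:field}). Nor do we decide whether $\st(\Lambda)<\omega^2$ for all tame algebras; Theorem \ref{radical} gives this bound only for uniserial functors.

We recall what is needed about linear orders in \S~\ref{sec:orders} and about functors in \S~\ref{sec:functors}. Hammocks, pivots and cells are introduced in \S~\ref{sec:hammocks}. The bound on pivots is proved in \S~\ref{sec:step}, and the finiteness of the number of types of cells in \S~\ref{sec:finite}. These are combined in \S~\ref{sec:main} and applied to the radical in \S~\ref{sec:radical}. Wild hereditary algebras are treated in \S~\ref{sec:wild}, which depends only on \S~\ref{sec:functors}.

\section{Finite description linear orders}\label{sec:orders}
We use the notation of \cite{Rosenstein}. Thus $\omega$, $\omega^*$ and $\eta$ are the order types of the natural numbers, the negative integers and the rationals, and $L\cdot L'$ is obtained from $L'$ by replacing each point with a copy of $L$. An order is \emph{scattered} if it contains no copy of $\eta$. The \emph{shuffle} of $L_1,\dots,L_n$ is obtained by partitioning $\eta$ into $n$ dense subsets and replacing each point of the $i^\text{th}$ subset with a copy of $L_i$.

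\begin{defn}
The class $\LOfd$ of \emph{finite description} linear orders consists of the orders that can be built, up to isomorphism, from finite orders by finitely many applications of the operations $L+L'$, $L\cdot\omega$, $L\cdot\omega^*$ and shuffle. Its bounded discrete members form the class $\dLOfd$.
\end{defn}

The \emph{inorder} on the set $\{0,1\}^*$ of binary words is the linear order in which $w0u<w<w1v$ for all words $u,v,w$. We use the following theorem of Heilbrunner \cite{Heilbrunner}, a proof of which in this formulation is given in \cite{SK}.

\begin{thm}\label{automata}
If $L\subseteq\{0,1\}^*$ is accepted by a finite automaton, then $L$ with the inorder lies in $\LOfd$.
\end{thm}

\section{Fundamentals of finitely presented functors}\label{sec:functors}
The field $\K$ is arbitrary unless stated otherwise. Modules are finite dimensional. We write $|X|:=\dim_\K X$, $(X,Y):=\Hom_\Lambda(X,Y)$ and $D:=\Hom_\K(-,\K)$, and $\tau$ denotes the Auslander--Reiten translation. Let $\A$ be the category of finitely presented $\K$-linear functors from $\Lambda\dmod$ to vector spaces. For $G\in\A$, $x\in G(X)$ and $f:X\to Y$, write $fx:=G(f)(x)$, and let $\gen x$ be the subfunctor generated by $x$. Every finitely generated subfunctor has this form. The following facts are standard \cite{AR,Auslander,Prest09}.

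\begin{fact}\label{facts}
\begin{enumerate}
\item The category $\A$ is abelian and closed under finitely generated subfunctors. Each $G\in\A$ has a minimal projective resolution
$$0\to(\beta_2G,-)\to(\beta_1G,-)\to(\beta_0G,-)\to G\to0.$$
If $(N,-)\to(X,-)\to G\to0$ is any exact sequence, then $\beta_1G$ is a direct summand of $N$.
\item The simple functors are the $S_V:=(V,-)/\rad(V,-)$ with $V$ indecomposable, and they lie in $\A$. If $0\ne G\in\A$, then $\rad G$ is a finitely generated proper subfunctor and $\soc G\neq0$.
\item The assignment $G\mapsto G^\vee:=D\circ G\circ D$ is an exact duality between $\A$ and the corresponding category for $\Lambda^{\mathrm{op}}$. In particular, the functors $D(-,Y)$ lie in $\A$, and each $G\in\A$ embeds in one of them.
\end{enumerate}
\end{fact}

For an indecomposable $V$, let $V'\to V$ be the minimal right almost split map. Its kernel is $\tau V$, which is zero if $V$ is projective. Put $\kappa_V:=|\End V/\rad\End V|$, and recall that $\kappa_{\tau V}=\kappa_V$ for non-projective $V$. Let $T_i^V(G)$ be the homology in degree $i$ of the complex
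$$G(\tau V)\to G(V')\to G(V),$$
placed in degrees $2,1,0$. Short exact sequences in $\A$ give long exact sequences for $T^V_*$. The next lemma is well known.

\begin{lem}\label{tor}
The multiplicity of $V$ as a summand of $\beta_iG$ is $|T_i^V(G)|/\kappa_V$. Moreover, $T_2^V(G)=(\soc G)(\tau V)$.
\end{lem}
\begin{proof}
For $G=(X,-)$ the complex is exact in degrees $1$ and $2$, and $T_0^V(G)=(X,V)/\rad(X,V)$. So $T_*^V(G)$ can be computed by applying $T^V_0$ to a projective resolution of $G$. For the minimal resolution all resulting differentials vanish, which gives the first claim. If $V$ is not projective, then $\tau V\to V'$ is left almost split. Hence $T_2^V(G)$ consists of the elements of $G(\tau V)$ killed by all radical maps, which is the second claim.
\end{proof}

For an ideal $\I$ of $\Lambda\dmod$, let $\I G$ be the subfunctor of $G$ spanned by the elements $fx$ with $f\in\I$. Say that $\I$ \emph{kills} $G$ if $\I G=0$. For a linear form $t$ on $(X,Y)$, let $G_t\in\A$ be the image of
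$$(X,-)\to D(-,Y),\qquad u\mapsto(v\mapsto t(vu)).$$

\begin{rem}\label{Gt}
By Fact \ref{facts}, every functor in $\A$ is isomorphic to some $G_t$. It is immediate from the definition that $G_t(U)\neq0$ if and only if $t(vu)\neq0$ for some $X\xrightarrow{u}U\xrightarrow{v}Y$, and that $\I$ kills $G_t$ if and only if $t$ vanishes on $\I(X,Y)$.
\end{rem}

\begin{lem}\label{extension}
If $\lambda$ is a limit ordinal, then the functors in $\A$ killed by $\rad^\lambda$ are closed under extensions.
\end{lem}
\begin{proof}
Since $(X,Y)$ is finite dimensional, $\rad^\lambda(X,Y)=\rad^\alpha(X,Y)$ for some $\alpha<\lambda$. By Remark \ref{Gt}, two functors killed by $\rad^\lambda$ are therefore killed by a common $\rad^\alpha$ with $\alpha<\lambda$. An extension of one by the other is killed by $(\rad^\alpha)^2$, which contains $\rad^\lambda$.
\end{proof}

\section{Hammocks and their pivots}\label{sec:hammocks}
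\begin{defn}\label{defn:hammock}
A non-zero functor $F\in\A$ is \emph{uniserial} if its finitely generated subfunctors form a chain. Its \emph{hammock} $H(F)$ is the set of its non-zero finitely generated subfunctors, ordered by reverse inclusion.
\end{defn}

\begin{examples}\label{examples}
\begin{enumerate}
\item Over the Kronecker algebra let $R$ be an indecomposable of dimension $2$. Then $(R,-)$ is uniserial. Its hammock runs up the ray starting at $R$ and then down the preinjective modules, and has order type $\omega+\omega^*$.
\item Over a string algebra, the functors $C^+/C^-$ of the functorial filtration method \cite{BR}, for $C$ a trivial string, are uniserial; compare \cite{PS}. Their hammocks are, up to reversal, the hammocks of trivial strings. The other hammocks of \cite{SKSK} are closed intervals in these, so they belong to subquotients. As strings do not depend on $\K$, Theorem \ref{main} contains the main theorem of \cite{SKSK}.
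\item For pp formulas $\psi<\varphi$, the interval $[\psi,\varphi]$ is the lattice of finitely generated subfunctors of $\varphi/\psi\in\A$, and every functor in $\A$ arises from such a pair \cite{Prest09}. So, up to reversal and one end point, hammocks are exactly the linearly ordered intervals of pp formulas.
\end{enumerate}
\end{examples}

Fix a uniserial functor $F$. By Fact \ref{facts}(2), $H(F)$ is bounded and discrete. Its minimum is $F$ and its maximum is $\soc F$. The successor $r^+$ of a non-maximal $r$ is the radical of $r$, and the predecessor $r^-$ of a non-minimal $r$ is the preimage of $\soc(F/r)$.

A \emph{pointed module} is a pair $(X,x)$ with $0\neq x\in F(X)$, and its \emph{position} is $\gen x\in H(F)$. A \emph{pointed map} $(X,x)\to(Y,y)$ is a morphism $f$ with $fx=y$. Such a map exists if and only if the position of $(X,x)$ is at most that of $(Y,y)$. Each $r\in H(F)$ is a finite sum of subfunctors generated at indecomposable modules, and hence equals one of them. So we can choose a pointed module $(E_r,e_r)$ of position $r$ with $E_r$ indecomposable. Call $\sz r:=|E_r|$ the \emph{size} of $r$.

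\begin{lem}\label{split}
Let $(X,x)$ have position $r$. Every pointed map $E_r\to X$ is a split monomorphism and every pointed map $X\to E_r$ is a split epimorphism. In particular $|X|\geq\sz r$, and $(X,x)\cong(E_r,e_r)$ if equality holds or if $X$ is indecomposable.
\end{lem}
\begin{proof}
There are pointed maps in both directions. Any composite $E_r\to X\to E_r$ of such maps fixes $e_r$. So it is not nilpotent, and hence is an automorphism.
\end{proof}

\begin{rem}\label{support}
For $p\leq q$ put $F_{p,q}:=\gen{e_p}/\gen{e_q}$. By Lemma \ref{split}, an indecomposable $X$ with $F_{p,q}(X)\neq0$ is isomorphic to some $E_r$ with $p\leq r<q$. If $p<q$, then a pointed map $E_p\to E_q$ is not invertible, and composites of pointed maps are non-zero. By the Harada--Sai lemma, there are thus only finitely many positions of each size.
\end{rem}

\begin{defn}
A pair $p<q$ in $H(F)$ is a \emph{cell} if $\sz r>\max\{\sz p,\sz q\}$ whenever $p<r<q$. We write $(p,q)$ both for the cell and for the open interval, its \emph{interior}.
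\end{defn}

\begin{prop}\label{pivot}
Every non-empty interval of $H(F)$ has a unique element of least size. If $(p,q)$ is a cell, then every pointed map $E_p\to E_q$ is injective when $\sz p<\sz q$, and surjective when $\sz p>\sz q$.
\end{prop}
\begin{proof}
Let $f:E_p\to E_q$ be pointed, with $p<q$. Its image, pointed by the image of $e_p$, has position in $[p,q]$. By Lemma \ref{split}, the rank of $f$ is at least the least size occurring in $[p,q]$. So $f$ is injective if this size is attained at $p$, and surjective if it is attained at $q$. It is not attained at both, since $f$ is not invertible. Both assertions follow.
\end{proof}

If a cell $I=(p,q)$ has non-empty interior, call the element $m$ of least size in the interior its \emph{pivot}. Then $I_0:=(p,m)$ and $I_1:=(m,q)$ are again cells. Repeating this as long as possible defines the \emph{subcells} $I_w$ of $I$, including $I$ itself, and their pivots $m_w$, for certain binary words $w$.

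\begin{rem}\label{tree}
The sizes of the pivots increase strictly along any nested sequence of subcells. So no point is interior to infinitely many nested subcells, and every interior point of $I$ is $m_w$ for a unique $w$. This identifies the interior of $I$ with the set $\{w\mid m_w\text{ exists}\}$ under the inorder.
\end{rem}

\section{Bounding the size of a pivot}\label{sec:step}
\begin{lem}\label{lipschitz}
There is a constant $c\geq1$ such that $|\tau(N/S)|\leq|\tau N|+c$ whenever $S$ is a simple submodule of a module $N$ over $\Lambda$ or $\Lambda^{\mathrm{op}}$.
\end{lem}
\begin{proof}
A minimal projective presentation $P_1\to P_0\to X\to0$ gives an exact sequence $0\to\tau X\to\nu P_1\to\nu P_0\to\nu X\to0$, where $\nu=D(-,\Lambda)$. Hence
$$|\tau X|=|(X,\Lambda)|+\sum_L\frac{|I(L)|}{|\End L|}\left(|\Ext^1(X,L)|-|(X,L)|\right),$$
where $L$ runs over the simple modules and $I(L)$ is the injective hull of $L$. By the long exact sequences for $0\to S\to N\to N/S\to0$, replacing $N$ with $N/S$ changes each term on the right by an amount bounded in terms of $S$ alone.
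\end{proof}

Fix such a constant $c$. It depends only on $\Lambda$.

\begin{prop}\label{step}
There is a finite set $\Sigma\subseteq H(F)$ such that, if $(p,q)$ is a cell with pivot $m$ and $[p,q]\cap\Sigma=\emptyset$, then
$$\sz m\leq\min\{\sz p,\sz q\}+c.$$
\end{prop}
\begin{proof}
Let $\M$ be the set of isomorphism classes of indecomposable summands of $\beta_1F\oplus\beta_2F$. Let $\Sigma_0$ consist of those $r$ for which $E_r$ is injective or is a summand of $\tau V\oplus V'$ for some $V\in\M$. It is finite by Remark \ref{support}. Suppose that $[p,q]\cap\Sigma_0=\emptyset$.

\smallskip
\noindent\textbf{Claim.} There is a module $B$ such that $\beta_1\gen{e_r}\cong\tau^{-1}E_{r^-}\oplus B$ whenever $p<r\leq q$.

\smallskip
\noindent\textit{Proof of the claim.} We compute multiplicities using Lemma \ref{tor}. If $V\notin\M$, then $T_1^V(F)=T_2^V(F)=0$, so
$$T_1^V(\gen{e_r})\cong T_2^V(F/\gen{e_r})=S_{E_{r^-}}(\tau V).$$
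Thus $V$ occurs once in $\beta_1\gen{e_r}$ if $\tau V\cong E_{r^-}$, and does not occur otherwise. As $r^-\notin\Sigma_0$, the module $\tau^{-1}E_{r^-}$ is non-zero and does not lie in $\M$.

If $V\in\M$, then $F_{p,r}$ vanishes on $\tau V\oplus V'$ by Remark \ref{support}. So $T_1^V(F_{p,r})=T_2^V(F_{p,r})=0$, and $T_1^V(\gen{e_r})\cong T_1^V(\gen{e_p})$ is independent of $r$.\hfill$\blacksquare$

\smallskip
The point $p^+$ is interior to the cell, so $\sz{p^+}>\sz q$. Choose a pointed map $E_{p^+}\to E_q$ and a simple submodule $S$ of its kernel. Let $X:=E_{p^+}/S$, pointed by the image $x$ of $e_{p^+}$. Its position $r$ lies in $[p^+,q]$, and $r\neq p^+$ because $|X|<\sz{p^+}$. Hence $r^-$ is interior to the cell.

Let $u:E_{p^+}\to N$ induce the minimal presentation of $\gen{e_{p^+}}$, so that $N\cong\tau^{-1}E_p\oplus B$ by the claim. A morphism starting at $E_{p^+}$ kills $e_{p^+}$ if and only if it factors through $u$. Consequently a morphism starting at $X$ kills $x$ if and only if it factors through the induced map $X\to N/u(S)$. In other words,
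$$(N/u(S),-)\to(X,-)\to\gen{e_r}\to0$$
is exact. By Fact \ref{facts}(1) and the claim, $\tau^{-1}E_{r^-}\oplus B$ is a summand of $N/u(S)$. Since $u(S)$ is simple or zero, Lemma \ref{lipschitz} gives
$$\sz{r^-}+|\tau B|\leq|\tau(N/u(S))|\leq|\tau N|+c=\sz p+|\tau B|+c.$$
Therefore $\sz m\leq\sz{r^-}\leq\sz p+c$.

For the other inequality we dualize. The non-zero finitely generated subfunctors of $F^\vee$ are the $(F/\rad\gen{e_r})^\vee$ with $r\in H(F)$, and such a subfunctor has top $S_{DE_r}$. So $F^\vee$ is uniserial, and $H(F^\vee)$ is the reverse of $H(F)$, with the same sizes. The above argument yields a finite set $\Sigma_1$ such that $\sz m\leq\sz q+c$ if $[p,q]\cap\Sigma_1=\emptyset$. Take $\Sigma:=\Sigma_0\cup\Sigma_1$.
\end{proof}

Fix such a set $\Sigma$ for each uniserial $F$. Call a cell $(p,q)$ \emph{narrow} if $[p,q]\cap\Sigma=\emptyset$ and the sizes of $p$ and $q$ differ by at most $c$. By Proposition \ref{step}, all subcells of a narrow cell are narrow.

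\begin{cor}\label{cover}
There are $p_0<\dots<p_n$ in $H(F)$, with $p_0$ the minimum and $p_n$ the maximum, such that each $(p_{i-1},p_i)$ is a narrow cell.
\end{cor}
\begin{proof}
Choose $d$ bounding the sizes of the two end points, of the elements of $\Sigma$, and of the immediate neighbours of these elements. There are finitely many points of size at most $d$, and any two consecutive ones $p<q$ form a cell. If its interior is non-empty, then it contains $p^+$ and $q^-$, so $[p,q]\cap\Sigma=\emptyset$. Cutting it at its pivot gives two narrow cells.

It remains to deal with the finitely many cells with empty interior, and for this purpose we agree from now on to call every cell with empty interior narrow as well.
\end{proof}

\section{A finiteness result}\label{sec:finite}
Call a module \emph{small} if its dimension is at most $c$. To a monomorphism $f:X\to Y$ with cokernel $Z$ and a module $T$ we attach the subspaces
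\begin{align*}
\mathsf L_f(T)&:=\operatorname{im}\bigl((T,Y)\to(T,Z)\bigr),\\
\mathsf E_f(T)&:=\ker\bigl(\Ext^1(Z,T)\to\Ext^1(Y,T)\bigr)=\operatorname{im}\bigl((X,T)\to\Ext^1(Z,T)\bigr).
\end{align*}
Dually, to an epimorphism $f:X\to Y$ with kernel $W$ we attach
\begin{align*}
\mathsf L^f(T)&:=\operatorname{im}\bigl((X,T)\to(W,T)\bigr),\\
\mathsf E^f(T)&:=\ker\bigl(\Ext^1(T,W)\to\Ext^1(T,X)\bigr)=\operatorname{im}\bigl((T,Y)\to\Ext^1(T,W)\bigr).
\end{align*}

\begin{defn}
Monomorphisms $f$ and $f'$ are \emph{similar} if some isomorphism between their cokernels identifies $\mathsf L_f(T)$ with $\mathsf L_{f'}(T)$ and $\mathsf E_f(T)$ with $\mathsf E_{f'}(T)$ for all small $T$. Similarity of epimorphisms is defined dually.
\end{defn}

\begin{rem}\label{nonsplit}
Similarity is an equivalence relation and is preserved by $D$. A monomorphism $f$ with cokernel $Z$ splits if and only if $1_Z\in\mathsf L_f(Z)$. So among monomorphisms with small cokernel, splitting is invariant under similarity. The same holds for epimorphisms with small kernel.
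\end{rem}

The point of the next lemma is that the class of test modules does not shrink when we pass to the factors. This allows it to be applied indefinitely.

\begin{lem}\label{transport}
Let $f:X\to Y$ and $f':X'\to Y'$ be similar. Suppose that $f=hg$ with $g:X\to E$ injective and $h:E\to Y$ surjective. Then $f'=h'g'$ for a monomorphism $g'$ similar to $g$ and an epimorphism $h'$ similar to $h$.
\end{lem}
\begin{proof}
By duality we may assume that $f$ and $f'$ are injective, with cokernels identified with $Z$. Put $C:=\operatorname{coker}g$ and $W:=\ker h$. There is an exact sequence
$$\gamma:\quad0\to W\to C\xrightarrow{\pi}Z\to0,$$
and $E$ is the pullback $Y\times_ZC$. Thus $0\to X\to E\to C\to0$ is the pullback of $0\to X\to Y\to Z\to0$ along $\pi$, and $0\to W\to E\to Y\to0$ is the pullback of $\gamma$ along $Y\to Z$. Naturality of connecting maps gives, for every $T$,
\begin{align*}
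\mathsf L_g(T)&=\{a\in(T,C)\mid\pi a\in\mathsf L_f(T)\},&
\mathsf E_g(T)&=\pi^*\mathsf E_f(T),\\
\mathsf L^h(T)&=\{b\in(W,T)\mid b_*\gamma\in\mathsf E_f(T)\},&
\mathsf E^h(T)&=\{a^*\gamma\mid a\in\mathsf L_f(T)\}.
\end{align*}
Now let $E':=Y'\times_ZC$, let $g':=(f',0)$, and let $h':E'\to Y'$ be the projection. Then $f'=h'g'$, $\operatorname{coker}g'=C$ and $\ker h'=W$. The same four formulas hold for $f',g',h'$ with the same $\gamma$, and their right-hand sides are unchanged when $T$ is small.
\end{proof}

\emph{For the rest of this section $\K$ is finite.} Call a pointed map $E_p\to E_q$ \emph{complete} if, for all $p<r_1<\dots<r_k<q$, it is a composite of pointed maps $E_p\to E_{r_1}\to\dots\to E_{r_k}\to E_q$. Complete maps exist: the sets of such composites, one for each finite subset of $(p,q)$, form a downward directed family of non-empty subsets of the finite set $(E_p,E_q)$.

\begin{defn}
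The \emph{type} of a cell $(p,q)$ is the isomorphism class of its interior as a linear order labelled by the function $r\mapsto\sz r-\max\{\sz p,\sz q\}$.
\end{defn}

The type of $I$ determines whether $I$ has a pivot, and if so, the label of the pivot and the types of $I_0$ and $I_1$.

\begin{prop}\label{determined}
Let $F$ and $F'$ be uniserial, and let $I=(p,q)$ and $I'=(p',q')$ be narrow cells with non-empty interiors in $H(F)$ and $H(F')$. If there are similar complete maps $f:E_p\to E_q$ and $f':E_{p'}\to E_{q'}$, then $I$ and $I'$ have the same type.
\end{prop}
\begin{proof}
Put $\delta:=\sz{p'}-\sz p$, which equals $\sz{q'}-\sz q$ by similarity. Let $m_w$ and $m'_w$ be the pivots of the subcells of $I$ and $I'$. In view of Remark \ref{tree}, it suffices to show for each word $w$ that $m_w$ exists if and only if $m'_w$ does, and that then $\sz{m'_w}=\sz{m_w}+\delta$. Assume this for all words shorter than $w$. By symmetry it is enough to prove that if $m_w$ exists, then $m'_w$ exists and $\sz{m'_w}\leq\sz{m_w}+\delta$.

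Since $f$ is complete, it factors through the modules at all the positions $m_v$, where $v$ runs over the prefixes of $w$, including $w$. So for each such $v$ we have a pointed map $f_v$ between the end points of $I_v$ and a factorization $f_v=h_vg_v$ into pointed maps through $E_{m_v}$. Here $f_v=f$ for the empty word, and the map for the next prefix $v0$ or $v1$ is $g_v$ or $h_v$ respectively. By Propositions \ref{pivot} and \ref{step}, $g_v$ is injective with small cokernel and $h_v$ is surjective with small kernel. Neither splits, because $E_{m_v}$ is indecomposable and larger than the modules at the end points.

We construct pointed maps $f'_v$ between the end points of $I'_v$, with $f'_v$ similar to $f_v$, starting from $f'$. Given $f'_v$, Lemma \ref{transport} yields a factorization $f'_v=h'g'$ through a module $E'$, with $g'$ similar to $g_v$ and $h'$ similar to $h_v$. Point $E'$ so that $g'$ is pointed; then $h'$ is pointed too. Neither map splits, by Remark \ref{nonsplit}. By Lemma \ref{split}, the position of $E'$ is therefore interior to $I'_v$.

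The sizes of the left end points of $I'_v$ and $I_v$ differ by $\delta$, and $g'$ and $g_v$ have isomorphic cokernels. So $|E'|=\sz{m_v}+\delta$. It follows that $m'_v$ exists and $\sz{m'_v}\leq\sz{m_v}+\delta$. If $v=w$ we are done.

If $v$ is a proper prefix of $w$, then $\sz{m'_v}=|E'|$ by the induction hypothesis. As $m'_v$ is the unique interior point of least size, Lemma \ref{split} shows that $E'\cong E_{m'_v}$ as pointed modules. So $g'$ or $h'$ is the required map for the next prefix.
\end{proof}

\begin{cor}\label{fintypes}
If $\K$ is finite, then the narrow cells of all the hammocks of $\Lambda$ have only finitely many types in total.
\end{cor}
\begin{proof}
Cells with empty interior all have the same type. A complete map of any other narrow cell is injective with small cokernel or surjective with small kernel. There are finitely many small modules up to isomorphism, and the spaces $\Hom$ and $\Ext^1$ between them are finite. So such maps fall into finitely many similarity classes, and Proposition \ref{determined} applies.
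\end{proof}

\section{Computation of the order type of hammocks}\label{sec:main}
We first pass from finite fields to their algebraic extensions.

\begin{lem}\label{descent}
Let $\K$ be algebraic over a finite field and let $F$ be uniserial. There are a finite subfield $k$, a finite dimensional $k$-algebra $\Lambda_k$ and a uniserial functor $F_k$ on $\Lambda_k\dmod$, together with an order isomorphism $H(F_k)\to H(F)$ that preserves sizes.
\end{lem}
\begin{proof}
Choose a finite subfield $k$ over which $\Lambda$ and a morphism presenting $F$ are defined. For each field $k\subseteq k'\subseteq\K$, this morphism presents a functor $F_{k'}$ over $\Lambda_{k'}:=k'\otimes_k\Lambda_k$. The existence of a pointed map between two pointed modules is the solvability of a system of linear equations, so it is unaffected by field extension. Hence every $F_{k'}$ is uniserial, and extension of scalars gives order embeddings $H(F_k)\to H(F_{k'})\to H(F)$.

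Each $(E_r,e_r)$ is obtained by extension of scalars from a pointed module $(E,e)$ over some finite $k'$. The finite group $\operatorname{Gal}(k'/k)$ acts on the chain $H(F_{k'})$ by order automorphisms, and hence acts trivially. Regard $(E,e)$ as a pointed $\Lambda_k$-module, using $F_k(E)=F_{k'}(E)$. Then $(k'\otimes_kE,1\otimes e)$ is the direct sum of the Galois conjugates of $(E,e)$, so it has the same position as $(E,e)$. Thus $H(F_k)\to H(F)$ is surjective.

Finally, let $(X,x)$ be an indecomposable pointed $\Lambda_k$-module. The endomorphisms killing $x$ form a proper, hence nilpotent, left ideal of the local ring $\End X$. So the endomorphisms of $\K\otimes_kX$ killing $1\otimes x$ also form a nilpotent left ideal, which contains no non-zero idempotent. By Lemma \ref{split}, $\K\otimes_kX\cong E_r$, where $r$ is its position. So sizes are preserved.
\end{proof}

Cells, subcells and types are defined in terms of the order and the sizes alone. So Corollaries \ref{cover} and \ref{fintypes} and Lemma \ref{descent} give the following.

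\begin{prop}\label{finitestate}
Let $\K$ be algebraic over a finite field and let $F$ be uniserial. There are $N\geq1$ and $p_0<\dots<p_n$ in $H(F)$, with $p_0$ the minimum and $p_n$ the maximum, such that the $(p_{i-1},p_i)$ are cells whose subcells have at most $N$ types in total. If $\K$ is finite, then $N$ can be chosen to depend only on $\Lambda$.
\end{prop}

\begin{thm}\label{main}
Let $\Lambda$ be any finite dimensional algebra over an algebraic extension of a finite field, and let $F$ be a uniserial finitely presented functor on $\Lambda\dmod$. Then $H(F)\in\dLOfd$. Moreover, $\sum_{r\in H(F)}z^{\sz r}$ is a rational function of $z$.
\end{thm}
\begin{proof}
Let $I$ be one of the cells in Proposition \ref{finitestate}. Consider the finite automaton whose states are the types of the subcells of $I$ and whose initial state is the type of $I$. The letter $j\in\{0,1\}$ takes the type of a cell $J$ with non-empty interior to the type of $J_j$, and fixes the empty type. All states other than the empty type are accepting. This automaton accepts $w$ exactly when $m_w$ exists. By Remark \ref{tree} and Theorem \ref{automata}, the interior of $I$ lies in $\LOfd$. The hammock is a finite sum of such interiors and single points, and we have seen that it is bounded and discrete.

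For a type $\theta$ let $P_\theta(z)$ be the sum of $z^\ell$ over the labels $\ell$ of its points. It is $0$ for the empty type. Otherwise $P_\theta=z^{s}(1+P_{\theta_0}+P_{\theta_1})$, where $s\geq1$ is the label of the pivot and $\theta_0,\theta_1$ are the types of the two halves. This is a finite linear system over $\Z[z]$ whose matrix is the identity modulo $z$. So each $P_\theta$ is rational, and the last assertion follows.
\end{proof}

\begin{cor}
Over such an algebra, every linearly ordered interval $[\psi,\varphi]$ in a lattice of pp formulas lies in $\dLOfd$.
\end{cor}

The results of \S\S~\ref{sec:hammocks}--\ref{sec:step} and Lemma \ref{transport} hold over every field. Over an infinite field, however, small modules and the subspaces $\mathsf L_f(T)$ and $\mathsf E_f(T)$ can vary in families, and the count in Corollary \ref{fintypes} breaks down.

\begin{que}\label{que:field}
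Does Theorem \ref{main} hold over every field?
\end{que}

\section{The radical series of a uniserial functor}\label{sec:radical}
\begin{lem}\label{scattered}
Let $I=(p,q)$ be a cell with scattered interior whose subcells have at most $n$ types. Then $\rad^{\omega\cdot n}$ kills $F_{p,q}$.
\end{lem}
\begin{proof}
We use induction on $n$. If the interior is empty, then $F_{p,q}$ is simple, so assume otherwise. Call a subcell of $I$ \emph{recurrent} if it has a subcell of the same type as $I$.

Suppose that both halves of some subcell were recurrent. Then every cell of the type of $I$ would contain two cells of that type separated by a point. Iterating this, the separating points would form a copy of $\eta$. So this does not happen. In particular $n\geq2$, and the recurrent subcells form a single nested sequence $(p_j,q_j)$, starting with $I$, in which each term is a half of the previous one.

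Put $\J:=\rad^{\omega\cdot(n-1)}$. By induction, $\J$ kills $F_{a,b}$ for each non-recurrent subcell $(a,b)$. If the sequence is finite, then $F_{p,q}$ has a finite filtration by such functors, and $\J$ kills it by Lemma \ref{extension}.

Suppose that the sequence is infinite. For the same reason, $\J$ kills $F_{p,p_j}$ and $F_{q_j,q}$ for every $j$. Let $x$ be a non-zero element of $\J\gen{e_p}$, of position $r$. Then $r\geq p_j$ for all $j$. If also $r<q_j$ for all $j$, then for every $j$ either $r$ or $r^+$ is interior to $(p_j,q_j)$, contrary to Remark \ref{tree}. So $x$ belongs to some $\gen{e_{q_j}}$, and therefore $\J\gen x\subseteq\gen{e_q}$. Thus $\J^2$ kills $F_{p,q}$, and $\rad^{\omega\cdot n}\subseteq\J^2$.
\end{proof}

\begin{thm}\label{radical}
Let $\Lambda$ and $F$ be as in Theorem \ref{main}. Then $\rad^{\omega\cdot N}F=\rad^\infty F$ for some finite $N$, which depends only on $\Lambda$ if $\K$ is finite. Moreover, $\rad^\infty F=0$ if and only if $H(F)$ is scattered.
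\end{thm}
\begin{proof}
Take $N$ and the $p_i$ from Proposition \ref{finitestate}, and let $r\in H(F)$. After cutting at finitely many pivots, we may assume that $r$ is one of the $p_i$.

If $[p_0,r]$ is scattered, then $\rad^{\omega\cdot N}$ kills $F/\rad\gen{e_r}$ by Lemmas \ref{scattered} and \ref{extension}. So $e_r$ does not belong to $\rad^{\omega\cdot N}F$.

Otherwise let $Q\subseteq[p_0,r]$ have order type $\eta$. We argue as for factorizable systems \cite{Prest98}, and show by induction on $\alpha$ that for all $a<b$ in $Q$ there is a pointed map in $\rad^\alpha(E_a,E_b)$. This holds for $\alpha=1$. At later successor stages, compose pointed maps through sufficiently many intermediate points of $Q$. At limit stages, use that the descending chain of subspaces $\rad^\alpha(E_a,E_b)$ is eventually constant. Hence $e_r$ belongs to $\rad^\infty F$. Both assertions follow.
\end{proof}

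\section{The stable rank of a wild hereditary algebra}\label{sec:wild}
In this section $\K$ is arbitrary and $\Lambda$ is connected, hereditary and wild. This covers all connected wild hereditary Artin algebras, since their centres are fields. We freely use the standard facts on preprojective, regular and preinjective modules from \cite[Chapter~VIII]{ARS}. In particular, $\tau$ is a left exact functor, it acts on dimension vectors of non-projective indecomposables by the Coxeter transformation, and the Euler form $\langle\dv V,\dv U\rangle=|(V,U)|-|(U,\tau V)|$ is non-degenerate. We also need the following results; see also \cite{Lukas}.

\begin{fact}\label{wildfacts}
\begin{enumerate}
\item (Ringel \cite{Ringel}) Every regular component of the Auslander--Reiten quiver is of the form $\Z A_\infty$.
\item (Baer \cite{Baer}, Kerner \cite{Kerner89}) If $R$ and $R'$ are non-zero regular modules, then $(R,\tau^nR')\neq0$ and $(R,\tau^{-n}R')=0$ for all large $n$.
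\end{enumerate}
\end{fact}

The \emph{support} of a functor is the set of isomorphism classes of indecomposables on which it is non-zero. Successors and predecessors are now taken in the Auslander--Reiten quiver, and include the module itself.

\begin{prop}\label{finitesupport}
Let $G\in\A$ and let $X,Y$ be indecomposable. If every module in the support of $G$ is a successor of $X$ or a predecessor of $Y$, then the support of $G$ is finite.
\end{prop}
\begin{proof}
Put $h(U):=|G(U)|$. For an indecomposable $V$, let $n_V$ be the alternating sum of its multiplicities in $\beta_0G$, $\beta_1G$ and $\beta_2G$. Almost all $n_V$ vanish. The resolution of $G$ and Lemma \ref{tor} give
\begin{align}
h(U)&=\sum_Vn_V\,|(V,U)|,\label{resolution}\\
\kappa_Vn_V&=h(V)-h(V')+h(\tau V).\label{mesh}
\end{align}
Let $x_P$ and $x_R$ be the sums of $n_V\dv V$ over the preprojective and over the regular $V$ respectively.

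\smallskip
\noindent\textbf{Step 1: regular components.} Let $\C$ be a regular component. Label its modules $[i,j]$, for integers $i\leq j$, so that the almost split sequences are
$$0\to[i-1,j-1]\to[i-1,j]\oplus[i,j-1]\to[i,j]\to0,$$
where $[i,i-1]:=0$. Then $\dv[i,j]=\sum_{m=i}^j\dv[m,m]$. As the valuation is trivial, $\kappa_V$ has a constant value $\kappa$ on $\C$. Put $k_m:=\sum_{i\leq m\leq j}n_{[i,j]}$, so that
\begin{equation}\label{class}
\sum_{V\in\C}n_V\dv V=\sum_mk_m\dv[m,m].
\end{equation}
Choose $L>0$ such that $-L<i\leq j<L$ whenever $n_{[i,j]}\neq0$ or $[i,j]\in\{X,Y\}$. Let $a\leq-L$ and $b\geq L$. Neither coordinate decreases along an arrow, so $[a,b]$ is neither a successor of $X$ nor a predecessor of $Y$. Thus $h([a,b])=0$. For $a<m\leq b$, sum Equation \eqref{mesh} over all $V=[i,j]$ with $a<i\leq m\leq j\leq b$. The sum telescopes to
\begin{equation}\label{positive}
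\kappa k_m=h([m,b])+h([a,m-1]).
\end{equation}
Since $h\geq0$, we can draw three conclusions.
\begin{enumerate}
\item[(a)] $k_m\geq0$ for all $m$.
\item[(b)] As $k_m=0$ for $|m|\geq L$, we have $h([i,j])=0$ if $i\geq L$ or $j<-L$. So each $\tau$-orbit in $\C$ meets the support of $G$ in a finite set.
\item[(c)] If all $k_m$ vanish, then $h([i,j])=0$ if $j\geq L$ or $i\leq-L$. So $\C$ meets the support of $G$ in a finite set.
\end{enumerate}

\smallskip
\noindent\textbf{Step 2: the other two components.} Let $M$ be preprojective or regular. For fixed $V$ and large $n$, we have $(V,\tau^{-n}M)=0$ if $V$ is not preprojective, by Fact \ref{wildfacts}(2), and $(\tau^{-n}M,\tau V)=0$ if $V$ is preprojective. So Equation \eqref{resolution} gives
\begin{equation}\label{far}
h(\tau^{-n}M)=\langle x_P,\dv\tau^{-n}M\rangle\quad\text{for all large }n.
\end{equation}
If $M$ is regular, then this number is $0$ for large $n$, by (b).

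Let $R$ be a non-zero regular module of least dimension. By Fact \ref{wildfacts}(2) there is a non-zero map $\tau^{-s}R\to R$ with $s\geq1$. Its image is regular, so it is surjective. It is not invertible, by Fact \ref{wildfacts}(1). Its kernel $W$ is thus non-zero and has no preinjective summand. If $W$ were regular, then $\tau^sW$ would be a non-zero regular submodule of $R$, hence equal to $R$. This would give $W\cong\tau^{-s}R$, which is absurd. So $W=Q\oplus R'$ with $R'$ regular and $Q\neq0$ preprojective, and for all $n\geq0$
$$\dv\tau^{-n}Q=\dv\tau^{-n-s}R-\dv\tau^{-n}R-\dv\tau^{-n}R'.$$
By Equation \eqref{far}, $h(\tau^{-n}Q)=0$ for large $n$.

So $h$ vanishes on almost all modules of one preprojective $\tau$-orbit. By Equation \eqref{mesh}, $h(V')=h(V)+h(\tau V)$ for almost all $V$. Since $h\geq0$, vanishing almost everywhere passes from an orbit to each adjacent orbit. The preprojective component is connected and has finitely many orbits, so it meets the support of $G$ in a finite set. The functor $G^\vee$ satisfies the hypothesis over $\Lambda^{\mathrm{op}}$ with the modules $DY,DX$. Hence the preinjective component also meets the support of $G$ in a finite set.

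\smallskip
\noindent\textbf{Step 3: conclusion.} For fixed $n$, the vectors $\dv\tau^{-n}P$, with $P$ indecomposable projective, form a basis of the Grothendieck group. So Step 2 and Equation \eqref{far} give $x_P=0$.

Now let $I$ be indecomposable injective. For fixed $V$ and large $n$, we have $(V,\tau^nI)=0$ if $V$ is preinjective, and $(\tau^nI,\tau V)=0$ otherwise. So for large $n$
$$0=h(\tau^nI)=\langle x_P+x_R,\dv\tau^nI\rangle.$$
The vectors $\dv\tau^nI$ again form a basis, so $x_R=0$. But by Equation \eqref{class} and (a), $x_R$ is a combination of dimension vectors of non-zero modules with the non-negative coefficients $k_m$. So all $k_m$ vanish in all regular components. At most two components meet the support of $G$, and (c) together with Step 2 completes the proof.
\end{proof}

\begin{thm}\label{wild}
If $\Lambda$ is a connected wild hereditary algebra, then $(\rad^\omega)^2=\rad^\omega$. Hence $\rad^\infty=\rad^\omega$ and $\st(\Lambda)=\omega$.
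\end{thm}
\begin{proof}
Let $X,Y$ be indecomposable, and let $t$ be a linear form on $(X,Y)$ vanishing on $(\rad^\omega)^2(X,Y)$. We must show that $t$ vanishes on $\rad^\omega(X,Y)$.

If $U$ is in the support of $G_t$, then $t(vu)\neq0$ for some $X\xrightarrow{u}U\xrightarrow{v}Y$. So $u$ or $v$ lies outside $\rad^\omega$. A morphism between indecomposables lying outside $\rad^\omega$ is invertible or gives rise to a path of irreducible maps from its source to its target \cite[\S~V.7]{ARS}. Thus $U$ is a successor of $X$ or a predecessor of $Y$. By Proposition \ref{finitesupport}, $G_t$ has finite length, so it is killed by a finite power of $\rad$. By Remark \ref{Gt}, $t$ vanishes on $\rad^\omega(X,Y)$.

It remains to note that $\rad^n\neq\rad^{n+1}$ for finite $n$. Otherwise the finitely generated functor $\rad^n(\Lambda,-)$ would equal its radical, and so would vanish. But composing a non-zero map $\Lambda\to[0,0]$ with the monomorphisms $[0,0]\to[0,1]\to\dots\to[0,n]$ gives a non-zero element of it.
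\end{proof}

Over an algebraically closed field there is a tame algebra of stable rank $\omega$ \cite[Theorem~2]{SSK}. This yields the counterexample promised in \S~\ref{sec:intro}.

\begin{cor}
Over every algebraically closed field there are a tame algebra and a wild algebra with the same stable rank. In particular, the stable rank does not determine the representation type.
\end{cor}

Together with Theorem \ref{radical}, this suggests that the bound $\omega^2$ may have nothing to do with tameness.

\begin{que}
Is $\st(\Lambda)<\omega^2$ for every finite dimensional algebra $\Lambda$?
\end{que}

\begin{thebibliography}{99}
\bibitem{Auslander} M.~Auslander, \emph{A functorial approach to representation theory}, Lecture Notes in Math. 944, Springer, 1982, 105--179.
\bibitem{AR} M.~Auslander and I.~Reiten, \emph{Stable equivalence of dualizing $R$-varieties}, Adv. Math. 12 (1974), 306--366.
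\bibitem{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.
\bibitem{Baer} D.~Baer, \emph{Wild hereditary Artin algebras and linear methods}, Manuscripta Math. 55 (1986), 69--82.
\bibitem{Brenner} S.~Brenner, \emph{A combinatorial characterisation of finite Auslander--Reiten quivers}, Lecture Notes in Math. 1177, Springer, 1986, 13--49.
\bibitem{BR} M.~C.~R.~Butler and C.~M.~Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.
\bibitem{GKS} E.~Gupta, A.~Kuber and S.~Sardar, \emph{On the stable radical of some non-domestic string algebras}, arXiv:2008.06005.
\bibitem{Heilbrunner} S.~Heilbrunner, \emph{An algorithm for the solution of fixed-point equations for infinite words}, RAIRO Inform. Th\'eor. 14 (1980), 131--141.
\bibitem{Kerner89} O.~Kerner, \emph{Tilting wild algebras}, J. London Math. Soc. (2) 39 (1989), 29--47.
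\bibitem{Kerner02} O.~Kerner, \emph{Factorisations of morphisms for wild hereditary algebras}, in: Representations of algebras (S\~ao Paulo, 1999), Dekker, 2002.
\bibitem{Lukas} F.~Lukas, \emph{Infinite-dimensional modules over wild hereditary algebras}, J. London Math. Soc. (2) 44 (1991), 401--419.
\bibitem{Prest98} M.~Prest, \emph{Morphisms between finitely presented modules and infinite-dimensional representations}, CMS Conf. Proc. 24 (1998), 447--455.
\bibitem{Prest09} M.~Prest, \emph{Purity, spectra and localisation}, Cambridge University Press, 2009.
\bibitem{PS} M.~Prest and J.~Schr\"oer, \emph{Serial functors, Jacobson radical and representation type}, J. Pure Appl. Algebra 170 (2002), 295--307.
\bibitem{Ringel} C.~M.~Ringel, \emph{Finite dimensional hereditary algebras of wild representation type}, Math. Z. 161 (1978), 235--255.
\bibitem{Rosenstein} J.~G.~Rosenstein, \emph{Linear orderings}, Academic Press, 1982.
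\bibitem{SardarKuber} S.~Sardar and A.~Kuber, \emph{On the computation of order types of hammocks for domestic string algebras}, arXiv:2210.17077.
\bibitem{Schroer} J.~Schr\"oer, \emph{On the infinite radical of a module category}, Proc. London Math. Soc. (3) 81 (2000), 651--674.
\bibitem{SKSK} V.~Sinha, A.~Kuber, A.~Sengupta and B.~Kale, \emph{Hammocks for non-domestic string algebras}, arXiv:2301.05956.
\bibitem{SK} S.~Srivastava and A.~Kuber, \emph{Automating the stable rank computation for special biserial algebras}, arXiv:2407.02326.
\bibitem{SSK} S.~Srivastava, V.~Sinha and A.~Kuber, \emph{On the stable radical of the module category for special biserial algebras}, arXiv:2311.10178.
\bibitem{Stovicek} J.~\v S\v tov\'\i\v cek, \emph{Telescope conjecture, idempotent ideals, and the transfinite radical}, arXiv:0802.2189.
\end{thebibliography}
\end{document}
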